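# A Short Proof of Assumption-Free Coverage After Sample Splitting

Claude

*Autonomous unpublished manuscript*

> *Rinaldo, Wasserman, G'Sell and Lei proved that sample splitting, followed by a Normal approximation, gives honest confidence sets for the best linear predictor in a selected model of growing size. We give a short and elementary proof of their theorem. After whitening the normal equations, one application of Markov's inequality controls both the linearization error and the estimated covariance. The two Gaussian lemmas that remain are each proved in a few lines. The resulting bound implies the original one in all of its parameters, and the same lemmas cover the pairs bootstrap.*

## 1 Introduction

Suppose that one half of a sample is used to select variables, and the other half to build confidence sets for their regression coefficients. The regression function need not be linear and the selection rule is arbitrary. The main theorem of Rinaldo, Wasserman, G'Sell and Lei (2018, Theorem 2), whom we call RWGL, bounds the coverage error of two such sets, a cube and a Bonferroni rectangle.

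This paper does three things.

1. It proves that theorem without calling on a high-dimensional central limit theorem, a quantitative Gaussian comparison theorem, a Bernstein inequality or a Hessian computation. Beyond elementary probability, the only result we quote is Anderson's inequality.
2. It obtains a stronger bound. For $k$ selected variables and the other parameters fixed, the coverage error is at most of order $(k^3/n)^{1/4}\log n$. The original bound for the cube is $(k^5/n)^{1/6}$ up to logarithms.
3. It derives the companion result for the bootstrap (their Theorem 4) from the same lemmas.

#### Problem Setup

We observe $2n$ independent draws of $(X,Y)\in\mathbb R^d\times\mathbb R$ from a distribution $P$ and split them at random into halves. A rule $w_n$ uses the first half to select a nonempty set $\hat S$ of at most $k<n$ covariates. We label the second half $(X_i,Y_i)$, $i=1,\dots,n$. For a set $S$ of covariates, let

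$$
\Sigma_S=\mathbb E[X_SX_S^\top],\qquad \beta_S=\Sigma_S^{-1}\mathbb E[YX_S],\qquad W_S=\big(\mathrm{vech}(X_SX_S^\top),\,YX_S\big).
$$

The target is the projection parameter $\beta_{\hat S}$.

#### Goals and Assumptions

We want lower bounds on coverage that hold for every $w_n$ and every $P$ in the following class.

**Definition 1.** Given positive numbers $A,u,v,\bar v$, let $\mathcal P_n$ consist of the distributions supported on $[-A,A]^{d+1}$ such that, whenever $0<|S|\le k$,

$$
\Sigma_S\succeq uI\qquad\text{and}\qquad vI\preceq \mathrm{Var}(W_S)\preceq \bar vI. \tag{1}
$$

The class $\mathcal P_n^{\rm OLS}$ of RWGL is contained in $\mathcal P_n$. It also requires a density, mean zero, $\Sigma_S\preceq UI$, and $\min\{U,\bar v\}\ge\eta$ for a fixed $\eta>0$. The quantities $d,k,u,U,v,\bar v$ may all vary with $n$.

### 1.1 Related Work

RWGL regard least squares as a smooth function of $(k^2+3k)/2$ sample moments and prove a Berry–Esseen bound for such functions. They rely on the central limit and comparison theorems of Chernozhukov, Chetverikov and Kato (2015, 2017a).

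The closest later work, and the most direct treatment we know of, is Kuchibhotla, Rinaldo and Wasserman (2020), whom we call KRW. They replace the Taylor expansion by a deterministic inequality; see also Kuchibhotla, Brown, Buja and Cai (2019). We take three ideas from KRW: using the normal equations directly, measuring errors in the whitened norm, and cutting off large thresholds to handle relative errors in the standard deviations. Under moment conditions that differ from Definition 1, they allow $k=o(\sqrt n)$, which is a wider range than ours. Chang, Kuchibhotla and Rinaldo (2023) go further for a bias-corrected linear contrast. Table 1 compares the proofs.

| Step | RWGL | KRW | This paper |
|---|---|---|---|
| Linearization | Taylor expansion, Hessian bound | Normal equations | Normal equations |
| Random errors | Vector and matrix Bernstein inequalities | Vector and matrix concentration | Markov's inequality |
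| Normal approximation | High-dimensional CLT, quoted | High-dimensional CLT, quoted | Lindeberg's argument, proved |
| Anti-concentration | Quoted | Quoted | A translation, proved |
| Estimated covariance | Consistency, Gaussian comparison | Consistency of the sandwich estimator | One-sided bound, Anderson's inequality |

*Table 1: The ingredients of the three proofs.*

Sharper central limit theorems over rectangles are now available (Chernozhukov, Chetverikov, Kato and Koike, 2026). Such theorems are designed to depend on the dimension only through logarithms. The bound we are after is polynomial in $k$, and it turns out that a much cruder estimate suffices.

The two Gaussian inequalities that we prove are known.

- Lemma 7 rests on a Wasserstein bound of the kind obtained by Gallouët, Mijoule and Swan (2018) and Fang, Shao and Xu (2019), and sharpened by Raič (2018). We use the method of Lindeberg (1922), with the Gaussian summands smoothing the test function. This device is standard; see Bolthausen (1982) and Röllin (2017).
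- Lemma 8 is Nazarov's inequality (Nazarov, 2003; Klivans, O'Donnell and Servedio, 2008; Chernozhukov, Chetverikov and Kato, 2017b). Our proof keeps Nazarov's idea of moving along outward normals. We move whole regions instead of facets, which removes the need for surface measure.

Anderson's inequality was used for conservative variance estimates in regression by Kuchibhotla, Brown and Buja (2018).

### 1.2 Outline

Section 2 states the coverage results. Section 3 states the four lemmas and the proposition behind them, and Section 4 concludes. The two appendices contain all the proofs.

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the positive semidefinite order. The operator $\mathrm{vech}$ lists the entries of a symmetric matrix on and below the diagonal. The vector $G$ and the scalar $g$ are standard Normal and independent of the data, and $\mathbb P(g>z_p)=p$. Unless stated otherwise, $C$ is a universal constant that may change from line to line.

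## 2 Main Results

### 2.1 Confidence Sets From the Normal Approximation

We restrict each $X_i$ to the coordinates in $\hat S$. Let $\hat\Sigma=n^{-1}\sum_iX_iX_i^\top$, let $\hat\beta$ be the least squares estimator, and let $\hat r_i=Y_i-X_i^\top\hat\beta$. If $\hat\Sigma$ is singular, the estimator and the confidence sets may be defined in any way. The sandwich estimator (White, 1980) is

$$
\hat\Gamma=\frac1n\sum_{i=1}^n(\hat\Sigma^{-1}X_i\hat r_i)(\hat\Sigma^{-1}X_i\hat r_i)^\top. \tag{2}
$$

This is the delta-method plug-in estimator of RWGL. Indeed, the derivative of $(\Sigma,a)\mapsto\Sigma^{-1}a$ at the sample moments $(\hat\Sigma,\hat a)$ sends the $i$th centered observation to

$$
\hat\Sigma^{-1}\{Y_iX_i-\hat a-(X_iX_i^\top-\hat\Sigma)\hat\beta\}=\hat\Sigma^{-1}X_i\hat r_i .
$$

For a covariance matrix $\Gamma$, let $t_\alpha(\Gamma)$ be the $1-\alpha$ quantile of $\|\Gamma^{1/2}G\|_\infty$. The two confidence sets are

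$$
\hat C=\big\{b:\sqrt n\,\|b-\hat\beta\|_\infty\le t_\alpha(\hat\Gamma)\big\},\qquad
\tilde C=\big\{b:\sqrt n\,|b_j-\hat\beta_j|\le z_{\alpha/(2k)}\hat\Gamma_{jj}^{1/2}\text{ for all }j\big\}.
$$

**Theorem 1.** *Let*

$$
\rho_n=\left(\frac{A^4(A^4+\bar v)}{v\min\{u^2,v\}}\cdot\frac{k^3}{n}\right)^{1/4}\log n .
$$

*For every $\alpha\in(0,1)$, every $w_n$ and every $P\in\mathcal P_n$, each of $\hat C$ and $\tilde C$ contains $\beta_{\hat S}$ with probability at least $1-\alpha-C\rho_n$.*

To compare this with RWGL, we recall their error terms. They set $u_n=u-C(\eta)A\sqrt{kU\log(kn)/n}$, assume that $u_n>0$, and define

$$
\Delta_{n,1}=\frac1{\sqrt v}\left(\frac{\bar v^2k^2\log^7(kn)}{n}\right)^{1/6},\qquad
\Delta_{n,2}=\frac U{\sqrt v}\left(\frac{k^4\bar v\log^2n\log k}{n\,u_n^6}\right)^{1/2},
$$

$$
\Delta_{n,3}=\left(\frac{U^2}{v}\right)^{1/3}\left(\frac{\bar v^2k^5\log n\log^4k}{u_n^6u^4\,n}\right)^{1/6}.
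$$

Their Theorem 2 bounds the loss of coverage for $\hat C$ by a constant times $\Delta_{n,1}+\Delta_{n,2}+\Delta_{n,3}$. For $\tilde C$, the last term is replaced by a quantity $\tilde\Delta_{n,3}\in[0,\Delta_{n,3}]$. The constant depends on $A$ and, as they note after their Definition 1, on the fixed number $\eta$. Both bounds are contained in the next result, which has no third term.

**Corollary 2.** *There is a constant $C=C(A,\eta)$ such that, for every $\alpha\in(0,1)$, every $w_n$ and every $P\in\mathcal P_n^{\rm OLS}$, each of $\hat C$ and $\tilde C$ contains $\beta_{\hat S}$ with probability at least*

$$
1-\alpha-C(\Delta_{n,1}+\Delta_{n,2}).
$$

**Remarks.**

1. Theorem 1 does not involve $U$, $\eta$ or the condition $u_n>0$. It needs neither a density nor mean zero.
2. With $A,u,v,\bar v$ fixed, $\rho_n$ vanishes when $k=o(n^{1/3})$, while $\Delta_{n,3}$ vanishes when $k=o(n^{1/5})$. Both statements ignore logarithms.

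### 2.2 Confidence Sets From the Bootstrap

Let $\hat\beta^*$ be the least squares estimator computed from $n$ pairs drawn with replacement from the second half. Write $\mathbb P^*$ for probability given the data. Let $\hat t^*$ and $\tilde t_j^*$ be the smallest numbers such that

$$
\mathbb P^*\big(\sqrt n\,\|\hat\beta^*-\hat\beta\|_\infty>\hat t^*\big)\le\alpha,\qquad
\mathbb P^*\big(\sqrt n\,|\hat\beta_j^*-\hat\beta_j|>\tilde t_j^*\big)\le\alpha/k .
$$

Thus, for the rectangle, we treat the Bonferroni choice of thresholds that RWGL propose. The sets $\hat C^*$ and $\tilde C^*$ are defined like $\hat C$ and $\tilde C$, with these thresholds in place of the Normal ones.

**Theorem 3.** *For every $\alpha\in(0,1)$, every $w_n$ and every $P\in\mathcal P_n$, each of $\hat C^*$ and $\tilde C^*$ contains $\beta_{\hat S}$ with probability at least $1-\alpha-C\sqrt k\,\rho_n$.*

**Corollary 4.** *If $P\in\mathcal P_n^{\rm OLS}$, these probabilities are at least $1-\alpha-C(A,\eta)(\Delta_{n,1}+\Delta_{n,3})$.*

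This implies the bound in Theorem 4 of RWGL, whose error term $\Delta^*_{n,1}+\Delta^*_{n,2}+\Delta_{n,3}$ has $\Delta^*_{n,1}\ge\Delta_{n,1}$ and $\Delta^*_{n,2}\ge0$.

## 3 Normal Approximation for the Whitened Estimator

In this section the model is a fixed set of $k$ covariates, which we drop from the notation. We assume (1) for this set and take $A=1$. Then $\|X\|^2\le k$, $|Y|\le1$ and $u,v\le1$. Put

$$
\kappa=8k\left(\frac{1+\bar v}{v\min\{u^2,v\}}\right)^{1/2},\qquad \delta=\kappa\sqrt{k/n},\qquad L=\sqrt{2\log(2kn)} .
$$

Note that $\kappa\ge8k$, that $1\le L^2\le6\log n$, and that $\sqrt\delta\log n=\sqrt8\,\rho_n$.

Let $r=Y-X^\top\beta$, so that $\mathbb E[Xr]=0$. Define

$$
M=\mathbb E[r^2XX^\top],\qquad R=\Sigma^{-1}M^{1/2},\qquad \Gamma=RR^\top .
$$

The whitened scores, the whitened design terms, the normalized sum and the whitened error are

$$
\zeta_i=M^{-1/2}X_ir_i,\qquad D_i=M^{-1/2}X_iX_i^\top R,\qquad Z=\frac1{\sqrt n}\sum_{i=1}^n\zeta_i,\qquad T=\sqrt n\,R^{-1}(\hat\beta-\beta).
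$$

By construction, $\mathbb E\zeta_i=0$ and $\mathbb E\zeta_i\zeta_i^\top=\mathbb ED_i=I$. Write the $j$th row of $R$ as $\sigma_j\theta_j^\top$, where $\sigma_j=\Gamma_{jj}^{1/2}$ and $\|\theta_j\|=1$. Then $\sqrt n(\hat\beta_j-\beta_j)=\sigma_j\theta_j^\top T$.

The assumptions on $P$ enter only through the following lemma.

**Lemma 5.** *The matrix $M$ is invertible, $\mathbb E\|\zeta_i\|^4\le\kappa^2$, and $\|D_i\|_F\le\kappa$ almost surely.*

The next lemma handles the linearization and the estimated covariance together. A lower bound on $\hat\Gamma$ is enough, because overestimating the covariance can only enlarge the confidence sets.

**Lemma 6.** *Let $0<\epsilon<1/4$. There is an event $\mathcal E$, of probability at least $1-5\delta/\epsilon$, on which $\hat\Sigma$ is invertible,*

$$
\|T-Z\|\le2\epsilon\qquad\text{and}\qquad\hat\Gamma\succeq(1-4\epsilon)^2\,\Gamma .
$$

Here are the two Gaussian lemmas.

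**Lemma 7.** *For every 1-Lipschitz function $H:\mathbb R^k\to\mathbb R$, every $t\in\mathbb R$ and every $\epsilon>0$,*

$$
\mathbb P(H(Z)\le t+\epsilon)\ge\mathbb P(H(G)\le t)-(2+\log n)\,\delta/\epsilon .
$$

**Lemma 8 (Nazarov's inequality).** *Let $H(x)=\max_{j\le k}(|\theta_j^\top x|-h_j)$, where the $\theta_j$ are unit vectors and $h\in\mathbb R^k$. For every $t\in\mathbb R$ and $s>0$,*

$$
\mathbb P(t<H(G)\le t+s)\le s\sqrt{2\log(2k)} .
$$

Lemmas 6 and 7 together show that, for every 1-Lipschitz $H$ and every $t$,

$$
\mathbb P\big(\mathcal E\cap\{H(T)\le t+3\epsilon\}\big)\ge\mathbb P(H(G)\le t)-\tau,\qquad\text{where }\tau=(7+\log n)\,\delta/\epsilon. \tag{3}
$$

Lemma 8 turns this into a statement about rectangles. Let $F(h)=\mathbb P(|\theta_j^\top G|\le h_j\text{ for all }j)$.

**Proposition 9.** *Let $0<\epsilon<1/4$ and $h\in\mathbb R^k$. With probability at least $F(h)-C(\epsilon+\delta/\epsilon)\log n$, the event $\mathcal E$ holds and*

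$$
\sqrt n\,|\hat\beta_j-\beta_j|\le(1-4\epsilon)\,\sigma_jh_j\quad\text{for all }j. \tag{4}
$$

The factor $1-4\epsilon$ in (4) is the one in Lemma 6. So, when $h$ describes the confidence set built from the true $\Gamma$, (4) places $\beta$ in the set built from $\hat\Gamma$. This gives Theorem 1.

## 4 Conclusions

The coverage guarantees for the projection parameter after sample splitting follow from the normal equations, fourth moments and two short Gaussian arguments. Crude estimates suffice because they are applied to the $k$ whitened scores, whose covariance is the identity.

We make no claim that the rate in Theorem 1 is sharp. Our argument uses the linearity of the normal equations, so it does not reprove the auxiliary Berry–Esseen bound of RWGL for general nonlinear parameters. We have also left aside their separate results on LOCO and prediction parameters.

## Appendix 1: Proofs of the Results in Section 2

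For Theorems 1 and 3 we first reduce to the setting of Section 3. Conditioning on the split and on the first half fixes $\hat S$ and leaves the second half i.i.d. from $P$. We may assume that $|\hat S|=k$, since replacing $k$ by $|\hat S|$ can only shrink the confidence sets and the error bounds. We may also assume that $A=1$. Dividing the data by $A$ replaces $(u,v,\bar v)$ by $(u/A^2,v/A^4,\bar v/A^4)$, and leaves $\beta$, the confidence sets and $\rho_n$ unchanged.

We use the following form of the inequality of Anderson (1955): if $0\prec\Gamma_1\preceq\Gamma_2$, then $N(0,\Gamma_1)$ gives every convex set symmetric about the origin at least as much mass as $N(0,\Gamma_2)$ does. In particular, $t_\alpha(\Gamma_1)\le t_\alpha(\Gamma_2)$.

**Proof of Theorem 1.** Take $\epsilon=\sqrt\delta$. If $\epsilon\ge1/4$, then $\rho_n$ is bounded below and the claim is trivial for large $C$. Otherwise Proposition 9 applies, with error at most $C\rho_n$.

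For $\tilde C$, take $h_j=z_{\alpha/(2k)}$. The union bound gives $F(h)\ge1-\alpha$. On $\mathcal E$ we have $\hat\Gamma_{jj}^{1/2}\ge(1-4\epsilon)\sigma_j$, so (4) implies that $\beta\in\tilde C$.

For $\hat C$, take $h_j=t_\alpha(\Gamma)/\sigma_j$. Since $RG\sim N(0,\Gamma)$, we have $F(h)=1-\alpha$. On $\mathcal E$, Anderson's inequality gives $t_\alpha(\hat\Gamma)\ge(1-4\epsilon)t_\alpha(\Gamma)$, so (4) implies that $\beta\in\hat C$. $\square$

**Proof of Corollary 2.** Let $\lesssim$ hide constants that depend on $A$ and $\eta$. We have $u\le A^2$, $v\le A^4$, $\bar v\ge\eta$ and $u_n\le u\le U$. For $k\ge2$ it follows that

$$
\rho_n^4\lesssim\frac{\bar v\,k^3\log^4n}{u^2v^2\,n},\qquad
\Delta_{n,1}^3\ge\frac{\bar v\,k\log^{7/2}n}{v^{3/2}\sqrt n},\qquad
\Delta_{n,2}\gtrsim\frac{k^2\log n}{u^2\sqrt{vn}} . \tag{5}
$$

Hence $\rho_n^4\lesssim\Delta_{n,1}^3\Delta_{n,2}\le(\Delta_{n,1}+\Delta_{n,2})^4$.

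For $k=1$ the term $\Delta_{n,2}$ vanishes. Here $v\le\mathrm{Var}(YX_S)\le A^2\Sigma_S$, so Theorem 1 applies with $v/A^2$ in place of $u$. With that choice, $\rho_n^4\lesssim\bar v\log^4n/(v^3n)\lesssim\Delta_{n,1}^6$. This suffices, because the claim is trivial when $\Delta_{n,1}>1$. $\square$

**Proof of Theorem 3.** Take $\epsilon=\sqrt{k\delta}$. As before, we may assume that $\epsilon<1/4$. Each of $\epsilon L$, $k\tau$, $\rho_n$ and the error in Proposition 9 is at most $C\sqrt k\,\rho_n$.

We first show that the empirical distribution satisfies the assumptions of Section 3. Let $V=\mathrm{Var}(W)$, and let $\hat V$ and $\bar W$ be the empirical covariance and mean of the $W_i$. Then

$$
\hat V=\frac1n\sum_i(W_i-\mathbb EW)(W_i-\mathbb EW)^\top-(\bar W-\mathbb EW)(\bar W-\mathbb EW)^\top .
$$

Since $\|W-\mathbb EW\|^2\le8k^2$ and $\|X\|^2\le k$, the formula for the variance of an average gives

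$$
\mathbb E\|\hat V-V\|_F\le16k^2/\sqrt n,\qquad \mathbb E\|\hat\Sigma-\Sigma\|_F\le k/\sqrt n .
$$

Let $\mathcal B$ be the event that $\|\hat V-V\|_F\le v/2$ and $\|\hat\Sigma-\Sigma\|_F\le u/2$. Markov's inequality and $\kappa\ge8k/\min\{u,v\}$ give $\mathbb P(\mathcal B^c)\le5\sqrt k\,\delta\le5\epsilon$.

On $\mathcal B$, the empirical distribution satisfies (1) with parameters $(u/2,v/2,2\bar v)$. This multiplies $\delta$ by at most $4$. Its projection parameter is $\hat\beta$ and its matrix $\Gamma$ is $\hat\Gamma$. Write $\hat\sigma_j$, $\hat\theta_j$, $T^*$ for its versions of $\sigma_j$, $\theta_j$, $T$. Applying (3) to $-H$ with $t=-4\epsilon$, we find that on $\mathcal B$,

$$
\mathbb P^*(H(G)\ge4\epsilon)\le\mathbb P^*(H(T^*)>0)+4\tau\quad\text{for every 1-Lipschitz }H. \tag{6}
$$

Put $\alpha'=\alpha+4\epsilon L+4k\tau$. This number is not random, and the claim is trivial unless $\alpha'<1$.

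For $\hat C^*$, take $H(x)=\max_j(|\hat\theta_j^\top x|-\hat t^*/\hat\sigma_j)$. By (6) and Lemma 8, $\mathbb P^*(H(G)>0)\le\alpha'$, which says that $\hat t^*\ge t_{\alpha'}(\hat\Gamma)$. So on $\mathcal B$ the set $\hat C^*$ contains the Normal cube of level $\alpha'$, and Theorem 1 gives the claim.

For $\tilde C^*$, take $H(x)=|\hat\theta_j^\top x|-\tilde t_j^*/\hat\sigma_j$ for each $j$ in turn. By (6),

$$
\mathbb P^*\big(|g|\ge\tilde t_j^*/\hat\sigma_j+4\epsilon\big)\le\alpha'/k .
$$

So on $\mathcal B$ we have $\tilde t_j^*\ge\hat\sigma_jh_j$, where $h_j=z_{\alpha'/(2k)}-4\epsilon$. The union bound and Lemma 8 give $F(h)\ge1-\alpha'-4\epsilon L$. If $\mathcal B$, $\mathcal E$ and (4) all hold, then $h_j\ge0$ and $\hat\sigma_j\ge(1-4\epsilon)\sigma_j$, so $\beta\in\tilde C^*$. Proposition 9 gives the claim. $\square$

**Proof of Corollary 4.** The case $k=1$ is handled as in Corollary 2. For $k\ge2$ we have

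$$
\Delta_{n,3}^6\gtrsim\frac{\bar v\,k^5\log^4k}{u^6v^2\,n}.
$$

If $k\ge n^{1/15}$, then $\log n\le15\log k$, and (5) gives $k^2\rho_n^4\lesssim\Delta_{n,3}^6$. If $k<n^{1/15}$, then (5) gives

$$
\frac{k^2\rho_n^4}{\Delta_{n,1}^3\Delta_{n,3}^2}\lesssim k^{7/3}n^{-1/6}\log^{1/2}n\lesssim1 .
$$

We may assume that $\Delta_{n,1}+\Delta_{n,3}\le1$. In both cases it follows that $\sqrt k\,\rho_n\lesssim\Delta_{n,1}+\Delta_{n,3}$. $\square$

## Appendix 2: Proofs of the Results in Section 3

**Proof of Lemma 5.** Let $a$ be a vector and $Q$ a symmetric matrix. Then $Ya^\top X-X^\top QX$ is a linear function of $W$, with coefficients $a_j$, $-Q_{jj}$ and $-2Q_{jl}$ for $j>l$. By (1),

$$
v\big(\|a\|^2+\|Q\|_F^2\big)\le\mathrm{Var}\big(Ya^\top X-X^\top QX\big)\le2\bar v\big(\|a\|^2+\|Q\|_F^2\big). \tag{7}
$$

Let $m=1+\|\beta\|^2$. First take $Q=(a\beta^\top+\beta a^\top)/2$, for which $\|Q\|_F^2=\{\|a\|^2\|\beta\|^2+(a^\top\beta)^2\}/2$. The variance in (7) is then $\mathrm{Var}(r\,a^\top X)=a^\top Ma$, so

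$$
\tfrac12vm\,I\preceq M\preceq2\bar vm\,I .
$$

Next take $a=0$ and $Q=\beta\beta^\top$. Since $\mathbb E(X^\top\beta)^2\le\mathbb EY^2\le1$, we get $\mathbb E(X^\top\beta)^4\le1+2\bar v\|\beta\|^4$. Hence

$$
\mathbb Er^4\le8\{1+\mathbb E(X^\top\beta)^4\}\le16(1+\bar v)m^2 .
$$

The factor $m$ now cancels:

$$
\mathbb E\|\zeta_i\|^4\le\Big(\frac{2k}{vm}\Big)^2\mathbb Er^4\le\frac{64k^2(1+\bar v)}{v^2}\le\kappa^2,
$$

$$
\|D_i\|_F=\|M^{-1/2}X_i\|\,\|M^{1/2}\Sigma^{-1}X_i\|\le\frac{2k}{u}\sqrt{\frac{\bar v}{v}}\le\kappa .\qquad\square
$$

**Proof of Lemma 6.** Let $B=n^{-1}\sum_i\zeta_i\zeta_i^\top$ and $\bar D=n^{-1}\sum_iD_i=M^{-1/2}\hat\Sigma R$. Define

$$
\xi=\|B-I\|_F+(1+\|Z\|)\Big(\|\bar D-I\|_F+\frac\kappa{\sqrt n}\Big),\qquad\mathcal E=\{\xi\le\epsilon\}.
$$

Both $B$ and $\bar D$ are averages of i.i.d. matrices with mean $I$. By Lemma 5, $\mathbb E\|B-I\|_F^2$ and $\mathbb E\|\bar D-I\|_F^2$ are at most $\kappa^2/n$. Also $\mathbb E\|Z\|^2=k$. The Cauchy–Schwarz inequality gives $\mathbb E\xi\le5\delta$, and Markov's inequality gives $\mathbb P(\mathcal E^c)\le5\delta/\epsilon$.

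Now work on $\mathcal E$. The singular values of $\bar D$ lie in $[1-\epsilon,1+\epsilon]$, so $\bar D$ and $\hat\Sigma$ are invertible. Put

$$
\hat\zeta_i=M^{-1/2}X_i\hat r_i=\zeta_i-D_iT/\sqrt n .
$$

The normal equations say that $\sum_i\hat\zeta_i=0$, that is, $\bar DT=Z$. Hence $\|T\|\le2\|Z\|$, and

$$
\|T-Z\|=\|(I-\bar D)T\|\le2\epsilon,\qquad\|\hat\zeta_i-\zeta_i\|\le\kappa\|T\|/\sqrt n\le2\epsilon .
$$

Given a vector $a$, let $b$ solve $\bar D^\top b=R^\top a$. Then $(a^\top\Gamma a)^{1/2}=\|R^\top a\|\le(1+\epsilon)\|b\|$. Since $\hat\Sigma^{-1}X_i\hat r_i=R\bar D^{-1}\hat\zeta_i$, formula (2) and the triangle inequality give

$$
(a^\top\hat\Gamma a)^{1/2}=\Big(\frac1n\sum_i(b^\top\hat\zeta_i)^2\Big)^{1/2}\ge(b^\top Bb)^{1/2}-2\epsilon\|b\|\ge(1-3\epsilon)\|b\| .
$$

Finally, $(1-3\epsilon)/(1+\epsilon)\ge1-4\epsilon$. $\square$

**Proof of Lemma 7.** Let $f=\min\{\epsilon,(t+\epsilon-H)_+\}$. This function is 1-Lipschitz, and

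$$
\epsilon\,\mathbf 1\{H\le t\}\le f\le\epsilon\,\mathbf 1\{H\le t+\epsilon\}.
$$

So it suffices to show that $|\mathbb Ef(Z)-\mathbb Ef(G)|\le(2+\log n)\delta$.

Let $G_0,\dots,G_n$ be independent copies of $G$, and set

$$
Z^{(i)}=(G_0+\dots+G_i+\zeta_{i+1}+\dots+\zeta_n)/\sqrt n,\qquad i=0,\dots,n .
$$

Deleting $G_0$ turns $Z^{(0)}$ into $Z$ and $Z^{(n)}$ into a copy of $G$. The two deletions together change the expectations of $f$ by at most $2\sqrt{k/n}\le\delta$.

For $i\ge1$, the vectors $Z^{(i-1)}$ and $Z^{(i)}$ share the summand $(G_0+\dots+G_{i-1})/\sqrt n$. Integrating it out replaces $f$ by $f_i=f*\phi_i$, where $\phi_i$ is the $N(0,(i/n)I)$ density. For every unit vector $a$,

$$
|\partial_a^3f_i|=|\partial_af*\partial_a^2\phi_i|\le\int|\partial_a^2\phi_i|=\frac ni\,\mathbb E|g^2-1|\le\frac{2n}i .
$$

Expand $f_i$ to second order around $(\zeta_{i+1}+\dots+\zeta_n)/\sqrt n$. The vectors $\zeta_i$ and $G_i$ are independent of this point and have the same first two moments, so only the remainders contribute:

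$$
\big|\mathbb Ef(Z^{(i-1)})-\mathbb Ef(Z^{(i)})\big|\le\frac16\cdot\frac{2n}i\cdot\frac{\mathbb E\|\zeta_i\|^3+\mathbb E\|G\|^3}{n^{3/2}}\le\frac\delta i .
$$

For the last step, both norms have second moment $k$ and fourth moment at most $\kappa^2$. By Cauchy–Schwarz, their third moments are at most $\kappa\sqrt k$. Summing over $i$ gives the claim. $\square$

**Proof of Lemma 8.** Write $H(x)=\max_{l\le2k}(a_l^\top x-b_l)$, where the $a_l$ are the unit vectors $\pm\theta_j$. Partition $\{H>t\}$ into sets $K_1,\dots,K_{2k}$ according to the first index that attains the maximum.

Translation by $sa_l$ raises the $l$th affine function by $s$ and each of the others by at most $s$. On $K_l$ it therefore raises $H$ by $s$ and keeps $l$ as the first maximizing index. So the sets $K_l+sa_l$ are disjoint subsets of $\{H>t+s\}$. Changing variables and using $\exp(y)\ge1+y$, we get

$$
\begin{aligned}
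\mathbb P(H(G)>t+s)&\ge\sum_l\mathbb E\big[\exp(-sa_l^\top G-s^2/2)\,\mathbf 1\{G\in K_l\}\big]\\
&\ge\mathbb P(H(G)>t)-s\,\mathbb E\max_j|\theta_j^\top G|-s^2/2 .
\end{aligned}
$$

The expected maximum of $2k$ standard Normal variables is at most $\sqrt{2\log(2k)}$. This proves the claim with an extra term $s^2/2$. To remove it, divide $(t,t+s]$ into $N$ equal intervals, add the $N$ bounds and let $N\to\infty$. $\square$

**Proof of Proposition 9.** Let $h_j'=\min\{h_j,L\}$ and $H(x)=\max_j(|\theta_j^\top x|-h_j')$, which is 1-Lipschitz. If $H(T)\le-4\epsilon L$, then for every $j$,

$$
|\theta_j^\top T|\le h_j'-4\epsilon L\le(1-4\epsilon)h_j'\le(1-4\epsilon)h_j ,
$$

and this is (4). By (3) and Lemma 8,

$$
\mathbb P\big(\mathcal E\cap\{H(T)\le-4\epsilon L\}\big)\ge\mathbb P(H(G)\le-7\epsilon L)-\tau\ge F(h')-7\epsilon L^2-\tau .
$$

The union bound gives $F(h')\ge F(h)-2k\exp(-L^2/2)=F(h)-1/n$. The result follows because $L^2\le6\log n$ and $1/n\le\delta$. $\square$
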